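\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,tikz-cd,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mcal}{\mathcal}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathcal H}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\dHilb}{\mathsf{dHilb}}
\newcommand{\Exp}{\mathsf{Exp}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fib}{fib}
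\DeclareMathOperator{\CH}{CH}

\title[On the logarithmic $\mathsf{DT}_4$ degeneration formula]{On the logarithmic degeneration formula for local Calabi-Yau $4$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a simpler proof of X.~Liu's degeneration formula for logarithmic Donaldson-Thomas invariants of curves on local Calabi-Yau $4$-folds. The shifted symplectic and Lagrangian structures in the formula, together with their compatibility under gluing, come from one Mayer-Vietoris decomposition of the volume form. Scaling the fibres of the canonical bundle makes these structures exact, and reduces the construction and gluing of orientations to linear algebra. Like the original, our statement is formulated with the Lagrangian classes announced by Khan-Kinjo-Park-Safronov and is conditional on them.
\end{abstract}

\maketitle

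\section{Introduction}

\subsection{Background}
A degeneration formula computes the virtual class of a smooth fibre from the components of a singular one. For sheaves on $3$-folds, such formulae are due to Li-Wu \cite{LW15} for simple degenerations and to Maulik-Ranganathan \cite{MR24,MR25} for simple normal crossing (snc) degenerations.

On Calabi-Yau $4$-folds one uses the virtual classes of Oh-Thomas \cite{OT23} and their family version by Park \cite{park21,park24}. Cao-Zhao-Zhou \cite{CZZ24} treated simple degenerations of local Calabi-Yau $4$-folds for which the Hilbert scheme of the double divisor is a global critical locus. Liu \cite{Liu26} treated snc degenerations without this restriction. His formula is expressed through the Lagrangian classes conjectured by Joyce \cite{JS19}, whose construction has been announced by Khan-Kinjo-Park-Safronov; see \cite[Conj.~2.6, Rmk.~2.7]{Liu26}.

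\subsection{The degeneration formula}
We give a new proof of the main theorem of \cite{Liu26}, which we state in its original notation. The objects involved are recalled in the body of the paper.

\begin{thm}[{\cite[Thm.~1.6]{Liu26}}; Theorem \ref{thm-main}]\label{thm-intro}
Let $\mcal Y\to\bb A^1$ be an snc degeneration of quasi-projective $3$-folds, and let $\mcal X=\Tot(\omega_{\mcal Y/\bb A^1})$ have compactifiable expansions. Grant the existence of Lagrangian classes (Assumption \ref{ass-Lag}). Then the following hold.
\begin{enumerate}
\item For $b\neq0$,
\[
i_b^![\dHilb_{\beta_t,\chi_t}(\mcal X/\bb A^1)]^{\vir}=[\dHilb_{\beta_b,\chi_b}(\mcal X_b)]^{\vir}.
\]
\item Let $\Exp_\gamma(X_0)$ be the reduced components of the central fibre of the stack of expansions, $m_\gamma$ their multiplicities, and $n$ the map induced by their disjoint union. Then
\[
i_0^![\dHilb_{\beta_t,\chi_t}(\mcal X/\bb A^1)]^{\vir}=n_*\sum_\gamma m_\gamma[\dHilb_\gamma(X_0)]^{\vir}.
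\]
\item Let $(Y_\nu,D_\nu)$ be the components of the generic expansion of type $\gamma$, tubes included, with their boundaries. Let $i_{\Delta,\gamma}$ be the map restricting a subscheme to these components, and $\Delta_\gamma^{\Lag}$ the class of the diagonal. Then
\[
i_{\Delta,\gamma,*}[\dHilb_\gamma(X_0)]^{\vir}
=\Bigl[{\prod_\nu}_{/\Exp_\gamma(X_0)}\mathsf r_{Y_\nu\to D_\nu}\Bigr]^{\Lag}\bigl(\Delta_\gamma^{\Lag}\bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Strategy of the proof}
As in \cite{Liu26}, statement (3) comes from the associativity of Lagrangian classes. The work is to show that $\dHilb_\gamma(X_0)$ is an \emph{oriented exact} Lagrangian intersection.

In \cite[\S~3]{Liu26} the structures on the family and on the components are built separately, following \cite{CZZ24}. Exactness is proved in two different ways, one of them through a vanishing theorem for local cohomology. Orientations are obtained from shifted cotangent and Lagrangian fibration structures on auxiliary moduli stacks of sheaves. The stacks are glued by descent for perfect complexes along derived pushouts. It then remains to check that the forms and orientations glue, which \cite[Prop.~4.1]{Liu26} leaves to the reader.

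We start from the glued space and cut it along all its double divisors at once.
\begin{itemize}
\item The conductor sequence of the cut gives the fibre product of Hilbert stacks, using only classical gluing. Its dual decomposes the volume form. The pieces are the Lagrangian structures, so these glue by construction.
\item The volume form has weight one for the scaling action. This gives every exact structure that is needed.
\item Scaling an ideal sheaf to its limit splits all tangent complexes into weights zero and one. This gives every orientation that is needed. The sign by which they could fail to glue is a square, because each double divisor appears twice in the boundary.
\end{itemize}
Thus we need no auxiliary moduli stacks, no vanishing theorem and no derived descent. In the last step we keep track of supports, which replaces the diagram chase of \cite[\S~4.2]{Liu26} and gives the formula before pushforward.

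\subsection{Related works}
The classical gluing of subschemes goes back to \cite{LW15}. The integration of forms is due to Pantev-To\"en-Vaqui\'e-Vezzosi \cite{PTVV13}, and its version with supports to Preygel \cite{Pre}. Using its functoriality to glue is the idea behind the field theories of Calaque \cite{Cal15} and Calaque-Haugseng-Scheimbauer \cite{CHS}. The exactness of forms of nonzero weight is known \cite[\S~6]{KKPS1}, and \cite{Liu26} uses it for the restriction maps. The orientations are those of \cite{CZZ24,Liu26}. Our treatment of them combines the familiar scaling of Higgs fields of Hitchin and Simpson with a linear version of the conormal Lagrangians of \cite{BCS24}.

\subsection*{Conventions and Notation}
\begin{itemize}
\item We work over $\bb C$. Chow groups and (co)homology have $\bb Q$-coefficients.
\item Tangent complexes, forms and dualizing sheaves are relative to the base. Functors on complexes are derived, and determinants are graded lines.
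\end{itemize}

\section{Preliminaries}

\subsection{Virtual classes and Lagrangian classes}
For a derived stack $M$ over $B$, let $\DR(M/B)$ be the Hodge-completed de Rham complex and put $\mcal A(M)=\mathrm{Fil}^2\DR(M/B)[2]$. An $n$-shifted closed $2$-form is a cocycle of degree $n$ in $\mcal A(M)$. An \emph{exact} structure on it is a null-homotopy of its image in $\DR(M/B)[2]$.

An \emph{orientation} of a $(-1)$-shifted symplectic $M$ is a square root of $\det\bb T_M$. For a Lagrangian $L\to M$, the triangle $\bb T_L\to\bb T_M|_L\to\bb T_L^\vee[-1]$ makes $\det\bb T_L$ a square root of $\det\bb T_M|_L$, and an orientation of $L$ is an isomorphism between the two square roots. When $M=B$, this is an orientation of the $(-2)$-shifted symplectic fibration $L\to B$. Orientations can be specified on classical truncations. They compose through the isomorphism
\[
\det\bb T_{L_1\times_ML_2}\cong\det\bb T_{L_1}\otimes\det\bb T_{L_2}\otimes(\det\bb T_M)^{-1}.
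\]

\begin{thm}[{\cite[\S~1, App.~A]{park21}, \cite[\S~5.2]{park24}}]\label{thm-Park}
Let $B$ be an Artin stack of finite type with affine stabilizers. Let $p:L\to B$ be an oriented exact $(-2)$-shifted symplectic fibration such that $L_{\mathrm{cl}}$ is a separated Deligne-Mumford stack of finite type. There is a pullback $\sqrt{p^!}:\CH_*(B)\to\CH_*(L)$, which depends only on the oriented symmetric obstruction theory. It commutes with projective pushforwards and with Gysin pullbacks for regular immersions.
\end{thm}

For smooth $B$, write $[L]^{\vir}\in H_*^{\BM}(L)$ for the cycle class of $\sqrt{p^!}[B]$. For an oriented exact $(-1)$-shifted symplectic $M\to B$, let $\varphi_M$ be the perverse pullback of $\bb Q_B$ \cite{KKPS1}; in particular $\varphi_B=\bb Q_B$.

\begin{ass}[Lagrangian classes]\label{ass-Lag}
Each oriented exact $(-1)$-shifted Lagrangian correspondence $M\xleftarrow{q}L\xrightarrow{q'}M'$ over a smooth $B$ has a class
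\[
[L]^{\Lag}:q^*\varphi_M[\vdim(L/B)]\to q'^!\varphi_{M'}
\]
with the following properties.
\begin{enumerate}
\item \textbf{Associativity:} The class of a composite correspondence is the composite of the two classes, joined by the exchange map between $*$- and $!$-pullback for the middle square.
\item \textbf{Comparison:} For $L\to B$ as in Theorem \ref{thm-Park}, the Lagrangian class is $[L]^{\vir}$.
\end{enumerate}
\end{ass}

\begin{nota}
These are parts (2) and (4) of \cite[Conj.~2.6]{Liu26}. We do not use parts (1) and (3), unitality and finite base change. In \cite{Liu26} the Lagrangian class of a $(-2)$-shifted symplectic fibration appears both as the class of $L\to\mathbf T^*[-1]B$ and, in the proof of Theorem 4.2 there, as the class of the correspondence $B\leftarrow L\to B$. We make the same identification, so Comparison refers to both.
\end{nota}

\subsection{Expansions}\label{sec-exp}
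Put $E=\Exp_{\beta_t,\chi_t}(\mcal X/\bb A^1)$, restricted to a finite-type open substack over which the Hilbert stack lies, and let $\mathfrak X\to E$ be the universal expansion \cite{MR24,MR25}. We recall the setting of Theorem \ref{thm-intro} from \cite[\S~4.1]{Liu26}.
\begin{enumerate}
\item[(a)] The stack $E$ is smooth of dimension one. The map $t:E\to\bb A^1$ is an isomorphism away from $0$, and $\operatorname{div}(t)=\sum_\gamma m_\gamma E_\gamma$ with each $E_\gamma=\Exp_\gamma(X_0)$ smooth.
\item[(b)] The family $\mathfrak X$ is open in a logarithmic modification of $\mcal X\times_{\bb A^1}E$, and its fibres have no strata of codimension $\geq2$. Over a chart $S\to E$ it is \'etale locally smooth over $S$ or over a nodal curve $\{x_1x_2=f\}\subset\bb A^2_S$, $f\in\OO_S$, with the standard logarithmic structure.
\item[(c)] Fix $\gamma$, and put $B=E_\gamma$ and $X=\mathfrak X|_B$. Let $D\subset X$ be the disjoint union of the double loci indexed by the edges of $\gamma$; along them $f=0$. Separating the branches along $D$ gives $Y=\coprod_\nu\mathfrak Y_\nu$, with boundary $\partial=D\sqcup D$.
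\item[(d)] Each of $\mathfrak X$, $Y$, $D$ is open in a flat projective family over its base. This is what compactifiability provides.
\end{enumerate}
We therefore have a square of finite maps and an exact conductor sequence on $X$:
\begin{equation}\label{eqn-cut}
\begin{tikzcd}
\partial\arrow[r]\arrow[d]&Y\arrow[d]\\
D\arrow[r]&X,
\end{tikzcd}
\qquad\qquad
0\to\OO_X\to\OO_Y\oplus\OO_D\to\OO_\partial\to0.
\end{equation}
Below, $V$ denotes any of $\mathfrak X,X,Y,D,\partial$.

The logarithmic structure of $\mcal X$ is pulled back from $\mcal Y$. Hence $V=\Tot_W(K)$, where $W$ is the corresponding part of the expansion of $\mcal Y$ and $K$ is the pullback of $\omega_{\mcal Y/\bb A^1}$. The group $\bb G_m$ scales $K$ and acts trivially on the base.

The differential of the tautological $3$-form is a relative logarithmic volume form of weight one on $\mcal X$. Logarithmic modifications are logarithmically \'etale, so it pulls back to such a form $\sigma$ on $\mathfrak X$. Near a node, $\sigma$ is a unit times $\frac{dx_1}{x_1}\wedge dx_3\wedge dx_4\wedge dx_5$. Thus $\sigma$ trivializes $\omega_{\mathfrak X}$, $\omega_X$ and $\omega_Y(\partial)$, and its residue trivializes $\omega_\partial$.

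\subsection{Derived Hilbert stacks}\label{sec-Hilb}
The stack $\Hilb(V)$ parameterizes subschemes $Z\subset V_S$, flat and proper over $S$ and of fibrewise codimension $\geq3$, which are transverse and stable and have the prescribed numerical data. The stack $\Hilb(\mathfrak X)$ is separated, Deligne-Mumford and of finite type \cite[Thm.~6.3.1]{MR25}.

Transversality means that $\mathrm{Tor}_1(\OO_{Z_s},\OO_\Sigma)=0$ for each double or boundary divisor $\Sigma$ of a fibre $V_s$. By the local criterion of flatness, this says that along $\Sigma$ the scheme $Z$ is flat over the nodal curve in (b), or over its branch if $\Sigma$ is a boundary divisor. Hence $\OO_Z$ is perfect, and its pullbacks along the maps of \eqref{eqn-cut} are underived. Stability and the numerical conditions are open and $\bb G_m$-invariant. They are imposed component by component, and those on $Y$ and $D$ are by definition inherited from $X$.

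An $S$-point of the derived Hilbert stack $\HH_V$ is a perfect complex $I$ on $V_S$ with trivialized determinant, whose restriction to $S_{\mathrm{cl}}$ is the ideal sheaf of such a $Z$ with its canonical trivialization. Off $Z$ we have $I=\det I=\OO$. So the trace-free complex
\[
\mcal E=\mathscr Hom(I,I)_0[1]
\]
is perfect with proper support.

\begin{lem}\label{lem-Hilb}
The stack $\HH_V$ is derived Artin and locally of finite presentation over its base. Its truncation is $\Hilb(V)$, and its tangent complex is $\bb T_V:=\RG(V,\mcal E)$.
\end{lem}
\begin{proof}
Let $V\subset V^c$ be as in (d). Extension by $\OO$ embeds $\HH_V$ in the derived stack of perfect complexes on $V^c$ with trivialized determinant. It suffices to show that the embedding is open, which is standard. A small deformation of $I_Z$ is a flat sheaf $I$, invertible off a proper subset of $V_S$ of fibrewise codimension $\geq3$. The fibres of $V$ are Cohen-Macaulay, so the trivialization of $I$ off this subset extends uniquely to a map $I\to\OO$. This map is injective on the given fibre, hence injective with flat cokernel near it.
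\end{proof}

In the notation of Theorem \ref{thm-intro}, $\HH_{\mathfrak X}=\dHilb_{\beta_t,\chi_t}(\mcal X/\bb A^1)$ and $\HH_X=\dHilb_\gamma(X_0)$. Disjoint unions become products over $B$, so restriction along \eqref{eqn-cut} gives the square
\begin{equation}\label{eqn-square}
\begin{tikzcd}
\HH_X\arrow[r,"j"]\arrow[d,"i"']&\HH_D\arrow[d,"\delta"]\\
\HH_Y\arrow[r,"r"]&\HH_\partial,
\end{tikzcd}
\qquad\qquad i=i_{\Delta,\gamma},\quad r={\prod_\nu}_{/B}\mathsf r_{Y_\nu\to D_\nu}.
\end{equation}
Here $\delta$ is the diagonal of $\HH_\partial=\HH_D\times_B\HH_D$. It is a closed immersion, since $\Hilb(D)$ is open in a relative Hilbert scheme over $B$.

\section{Decomposition of the central fibre}
In this section we prove that \eqref{eqn-square} is an oriented exact Lagrangian intersection. Assumption \ref{ass-Lag} is not used.

\subsection{Cutting subschemes}

\begin{prp}\label{prp-cartesian}
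The square \eqref{eqn-square} is a pullback of derived stacks.
\end{prp}
\begin{proof}
It is enough to check this on tangent complexes and on truncations \cite[Cor.~7.4.3.4]{HA}. For tangent complexes, tensor the conductor sequence with $\mcal E$ and apply $\RG$. This gives $\bb T_X=\bb T_Y\times_{\bb T_\partial}\bb T_D$.

For truncations, take compatible subschemes $Z_Y,Z_D,Z_\partial$ over a noetherian ring $A$, and put $\OO_Z=\OO_{Z_Y}\times_{\OO_{Z_\partial}}\OO_{Z_D}$. We must show that this construction is inverse to restriction, which is a local question along $D$. There $X$ is smooth over
\[
R=A[x_1,x_2]/(x_1x_2)=A[x_1]\times_AA[x_2].
\]
By \cite[Thm.~2.2]{Fer03}, restriction and fibre product are inverse equivalences between flat $R$-modules and pairs of flat modules over $A[x_1]$ and $A[x_2]$ identified over $A$. A map of $R$-modules is surjective if it is so on both branches, since its cokernel satisfies $Q=x_1Q=x_1x_2Q=0$. Hence $R$-flat quotients of a local ring of $X$ correspond to compatible flat quotients on the two branches. By \S~\ref{sec-Hilb}, this flatness is transversality, and the remaining conditions hold on $X$ exactly when they hold on the pieces.
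\end{proof}

\subsection{Cutting the volume form}
Put $C(V)=\RG(V,\omega_V)[\dim V]$, where $\dim V$ is the relative dimension. By Grothendieck's trace, $C(V)$ is covariant for the finite maps in \eqref{eqn-cut}. By restriction of complexes and pullback of forms, so is $\mcal A(\HH_V)$. Integration of forms \cite{PTVV13,Pre} is a natural transformation
\begin{equation}\label{eqn-tau}
\tau:C(V)\longrightarrow\mcal A(\HH_V)[2],\qquad\alpha\longmapsto\int_V\alpha\cdot\Omega_I.
\end{equation}

We recall its construction. Let $I$ be an $S$-point of $\HH_V$, with $S$ affine over a chart of the base. Pull back the $2$-shifted symplectic form on $\mathsf{dPerf}$ \cite[Thm.~2.12]{PTVV13}, whose underlying $2$-form is the trace pairing. This gives a closed form $\Omega_I$ on $V_S$ relative to $V$. It has support on $Z$, since $I$ is canonically trivial elsewhere. So $\alpha\cdot\Omega_I$ extends by zero to a compactification $V^c$, with coefficients in the dualizing complex $\omega^\bullet_{V^c}$. By the K\"unneth formula it lies in $\RG(V^c,\omega^\bullet_{V^c})\mathbin{\widehat\otimes}\mcal A(S)[2]$, and we apply the trace to the first factor.

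Any two compactifications are dominated by a third, so $\tau$ is independent of $V^c$, and is therefore $\bb G_m$-equivariant. On all four spaces of \eqref{eqn-cut} one may integrate by first pushing forward to $X$. Naturality for $g:V'\to V$ is then the projection formula $g_*\alpha\cdot\Omega_I=g_*(\alpha\cdot\Omega_{g^*I})$.

The structures in Theorem \ref{thm-intro} are by definition values of $\tau$. The forms on $\HH_{\mathfrak X}$ and $\HH_X$ are $\tau(\sigma)$. The residue sequence gives
\begin{equation}\label{eqn-residue}
\operatorname{cone}\bigl(C(\partial)\to C(Y)\bigr)=\RG(Y,\omega_Y(\partial))[4],
\end{equation}
so $\sigma|_Y$ yields a $(-1)$-shifted closed form on $\HH_\partial$ with a null-homotopy on $\HH_Y$.

\begin{prp}\label{prp-Lagrangian}
With these structures, the following hold.
\begin{enumerate}
\item The stacks $\HH_{\mathfrak X}$, $\HH_X$ and $\HH_\partial$ are shifted symplectic, $r$ and $\delta$ are Lagrangian, and $\HH_X$ is their Lagrangian intersection.
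\item All these structures have unique exact lifts of weight one, compatible with each other.
\end{enumerate}
\end{prp}
\begin{proof}
\noindent\textit{Step 1. Gluing.}
Applying $\RHom_X(-,\omega_X[4])$ to the conductor sequence gives a triangle
\[
C(\partial)\to C(Y)\oplus C(D)\to C(X).
\]
So the cocycle $\sigma$ of degree $-4$ in $C(X)$ is the same as a cocycle $\sigma_\partial$ of degree $-3$ in $C(\partial)$, together with null-homotopies $\sigma_Y$ and $\sigma_D$ of its images in $C(Y)$ and $C(D)$. Their difference in $C(X)$ is $\sigma$. Now apply $\tau$. We obtain a closed form on $\HH_\partial$ and isotropic structures on $r$ and $\delta$, whose difference on $\HH_X$ is $\tau(\sigma)$.

These are the required structures. Indeed, under \eqref{eqn-residue} the pair $(\sigma_\partial,\sigma_Y)$ is a section of $\omega_Y(\partial)$. It equals $\sigma$ off $\partial$, so it is $\sigma|_Y$. The existence of $\sigma_D$ says that the residues on the two copies of $D$ are opposite. Moreover $\sigma_D$ is unique, because $C(D)$ has no cohomology below degree $-3$. So $\tau(\sigma_D)$ is the usual structure on the diagonal of $\HH_D\times_B\overline{\HH}_D$.

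\smallskip\noindent\textit{Step 2. Non-degeneracy.}
The underlying $2$-forms and homotopies are obtained by integrating the non-degenerate trace pairing $\mcal E\otimes\mcal E\to\OO[2]$. Since $\mcal E$ is perfect with proper support, Serre duality gives
\[
\RG(V,\mcal E\otimes\omega_V)\cong\bb T_V^\vee[2-\dim V].
\]
For $V\neq Y$ the sheaf $\omega_V$ is trivialized, so $\HH_V$ is symplectic and $\delta$ is Lagrangian. For $V=Y$ we have $\omega_Y\cong\OO(-\partial)$. The left side is then $\fib(\bb T_Y\to\bb T_\partial)$, so $r$ is Lagrangian.

\smallskip\noindent\textit{Step 3. Exactness.}
Everything above has weight one, because $\sigma$ does. On the weight one part of the de Rham complex of $\HH_V$, the Lie derivative along the action is the identity. By Cartan's formula it is also null-homotopic. So this part is acyclic, and in weight one the forgetful map from exact forms to closed forms is an equivalence.
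\end{proof}

\begin{nota}\label{rmk-linear}
On the level of $2$-forms, Steps 1 and 2 use only that $\mcal E$ is a properly supported perfect complex with a non-degenerate pairing. For any such complex on $X_S$, the four complexes $\RG(V,\mcal E)$ therefore form a Lagrangian intersection of perfect complexes on $S$.
\end{nota}

\subsection{Orientations}
We begin with linear algebra. The \emph{conormal} of a map $P\to U$ of perfect complexes, with fibre $N$, is the Lagrangian
\[
P\oplus N^\vee[-2]\longrightarrow U\oplus U^\vee[-1].
\]
It can be read as a correspondence into or out of $U\oplus U^\vee[-1]$. There are isomorphisms
\begin{equation}\label{eqn-det}
\det(U\oplus U^\vee[-1])\cong(\det U)^{\otimes2},\qquad
\det(P\oplus N^\vee[-2])\cong\det P\otimes(\det N)^{-1}\cong\det U,
\end{equation}
compatible with direct sums. The first orients the target. The triangle of the Lagrangian is the sum of $P\to U\to N[1]$ and its shifted dual. So the second is an isomorphism of square roots up to a Koszul sign, which is a character of $(\rk N,\rk U)$.

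We correct this sign by a factor $c^{\rk N}c'^{\,\rk U}$, for fixed fourth roots of unity $c,c'$, and call the result the \emph{standard orientation}. It is compatible with direct sums. In either reading, we choose $c$ so that for $U=0$ the isotropic summand $P$ is positive in the sense of \cite{OT23}. Then $c'$ is determined up to sign, and this sign has no effect when $\rk U$ is even.

\begin{lem}\label{lem-sign}
Let $P_1\to U\leftarrow P_2$ be a cospan of perfect complexes with $U\cong U_0\oplus U_0$, and put $P=P_1\times_UP_2$. Then the standard orientations of the two conormals compose to the standard orientation of their intersection $P\oplus P^\vee[-2]$.
\end{lem}
\begin{proof}
For an arbitrary cospan, the two orientations differ by a sign $\varepsilon$. This sign is locally constant in families and multiplicative in direct sums. It is therefore multiplicative in extensions, since an extension class can be scaled to zero. Our cospan is an extension of $(U=U=U)$ by $(N_1\to0\leftarrow N_2)$, where $N_k=\fib(P_k\to U)$. For the latter, composition is direct sum, so its sign is $1$. Hence $\varepsilon=\varepsilon(U_0=U_0=U_0)^2=1$.
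\end{proof}

\begin{prp}\label{prp-orientation}
There are canonical orientations of $\HH_{\mathfrak X}$, $\HH_X$, $\HH_\partial$, $r$ and $\delta$, compatible with base change. The orientation of $\HH_X$ is the composite of those of $\delta$ and $r$.
\end{prp}
\begin{proof}
\noindent\textit{Step 1. Scaling an ideal sheaf.}
Let $\rho:V=\Tot_W(K)\to W$ be the projection, $z$ the zero section and $y$ the tautological section of $\rho^*K$. Take $Z\in\Hilb(V)(S)$. It is finite over $W_S$ and $\rho$ is flat, so $G=\rho_*\OO_Z$ is perfect. Let $s:\OO\to G$ be the unit and $\phi:G\otimes K^{-1}\to G$ the multiplication by $y$. On $V_S\times\bb A^1_u$ define
\[
I_u=\fib\Bigl(\OO\oplus\rho^*(G\otimes K^{-1})\xrightarrow{\ (us,\ y-u\phi)\ }\rho^*G\langle1\rangle\Bigr).
\]
Here $\bb G_m$ scales both $K$ and $\bb A^1$, and the twist $\langle1\rangle$ by the character of weight one makes the map equivariant.

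The map $y-u\phi$ is the standard resolution of the pushforward of $\OO_Z$ along scaling by $u$. Hence $I_u$ equals $\OO$ off a subset proper over $S\times\bb A^1$, and
\[
I_1=I_Z,\qquad I_0=\OO\oplus z_*G\langle1\rangle[-1].
\]
The formation of $I_u$ commutes with the restrictions in \eqref{eqn-cut}. Put $\bb T_V(u)=\RHom(I_u,I_u)_0[1]$. By Remark \ref{rmk-linear}, these complexes extend the tangent complexes equivariantly over $S\times\bb A^1$, together with their symplectic forms, their Lagrangian structures and the intersection square.

\smallskip\noindent\textit{Step 2. The limit is conormal.}
The normal bundle of $z$ is $K\langle1\rangle$. Expanding $\RHom(I_0,I_0)_0[1]$ therefore gives $\bb T_V(0)=U_V\langle1\rangle\oplus U'_V$, where
\begin{equation}\label{eqn-weights}
\begin{aligned}
U_V&=\RG(W,G)\oplus\RHom_W(G,G\otimes K),\\
U'_V&=\RHom_W(G,K)[1]\oplus\RHom_W(G,G)[1].
\end{aligned}
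\end{equation}
All forms and homotopies take values in weight one, so they only pair $U$ with $U'$. Their non-degeneracy then identifies
\[
U'_\partial=U_\partial^\vee[-1],\qquad
U'_V=\fib(U_V\to U_\partial)^\vee[-2]\ \ (V=Y,D),\qquad
U'_V=U_V^\vee[-2]\ \ (V=X,\mathfrak X).
\]
Thus at $u=0$ the Lagrangians $r$ and $\delta$ become the conormals of $U_Y\to U_\partial$ and $U_D\to U_\partial$. We give everything its standard orientation. If $Z$ comes from $X$, then $U_X=U_Y\times_{U_\partial}U_D$ and $U_\partial=U_D\oplus U_D$. So by Lemma \ref{lem-sign} the orientations compose as claimed at $u=0$.

\smallskip\noindent\textit{Step 3. Return to $u=1$.}
An equivariant line bundle on $S\times\bb A^1$ has, locally on $S$, a homogeneous generator, unique up to a unit of $S$. Its fibres at $u=0$ and $u=1$ are therefore canonically isomorphic, compatibly with tensor products, equivariant isomorphisms and base change in $S$. Applied to the lines $\det\bb T_V(u)$, this carries the orientations of Step 2, and the identity between them, to $u=1$.
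\end{proof}

\begin{nota}
These are the total-space orientations of \cite[\S~4]{CZZ24} and \cite[\S~3]{Liu26}. There one uses the triangle $I_Z\to\OO\to\OO_Z$ and the spectral triangle to write $\det\bb T_V$ as the product of the determinants of the four complexes in \eqref{eqn-weights}. One then cancels them by Serre duality with the positive sign, as in \eqref{eqn-det}. Both triangles exist equivariantly for all $u$, and at $u=0$ they split by weight into \eqref{eqn-weights}. So the product decomposition is the isomorphism of Step 3. For example, our square root on $\HH_D$ is $\det U_D=\det\RG(G)\otimes(\det\RHom(G,G))^{-1}$, as in \cite{Liu26}.
\end{nota}

\section{Degeneration formula for logarithmic \texorpdfstring{$\mathsf{DT}_4$}{DT4}-invariants}
Put $\varphi=\varphi_{\HH_\partial}$ and $d=\vdim\HH_Y$. The stacks $\HH_D$ and $\HH_\partial$ are $(-1)$-shifted symplectic, so they have virtual dimension zero. Also $\bb Q_B=\bb D\bb Q_B$, since $B$ is smooth of dimension zero. The correspondences $B\leftarrow\HH_D\to\HH_\partial$ and $\HH_\partial\leftarrow\HH_Y\to B$ therefore have classes
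\[
\theta:\bb Q_{\HH_D}\to\delta^!\varphi,\qquad\qquad[r]^{\Lag}:r^*\varphi[d]\to\bb D\bb Q_{\HH_Y}.
\]
As $\delta$ is a closed immersion, $\theta$ is an element of the cohomology with supports $H^0_{\HH_D}(\HH_\partial,\varphi)$. By definition, $\Delta_\gamma^{\Lag}\in H^0(\HH_\partial,\varphi)$ is obtained from $\theta$ by forgetting supports. The operator in Theorem \ref{thm-intro}(3) is $r^*$ followed by $[r]^{\Lag}$.

\begin{thm}\label{thm-main}
Theorem \ref{thm-intro} holds. Moreover, we have
\begin{equation}\label{eqn-refined}
[\HH_X]^{\vir}=[r]^{\Lag}(r^*\theta)\quad\text{in}\quad
H^{-d}_{\HH_X}(\HH_Y,\bb D\bb Q)=H_d^{\BM}(\HH_X).
\end{equation}
\end{thm}
\begin{proof}
By Propositions \ref{prp-Lagrangian} and \ref{prp-orientation}, Theorem \ref{thm-Park} applies to $p:\HH_{\mathfrak X}\to E$. By \S~\ref{sec-exp}(a), the cycle $i_b^![E]$ is a point for $b\neq0$ and is $n_*\sum_\gamma m_\gamma[E_\gamma]$ for $b=0$. The Serre duality pairing and the orientation commute with base change, and $\sqrt{p^!}$ commutes with $i_b^!$ and $n_*$. This proves (1) and (2), already in Chow groups.

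By Propositions \ref{prp-cartesian}, \ref{prp-Lagrangian} and \ref{prp-orientation}, the oriented exact correspondence $B\leftarrow\HH_X\to B$ is the composite of the two above. So Assumption \ref{ass-Lag} identifies $[\HH_X]^{\vir}$ with
\[
\bb Q_{\HH_X}[d]\xrightarrow{\ j^*\theta\ }j^*\delta^!\varphi[d]\longrightarrow
i^!r^*\varphi[d]\xrightarrow{\ i^![r]^{\Lag}\ }i^!\bb D\bb Q_{\HH_Y}=\bb D\bb Q_{\HH_X}.
\]
The exchange map in the middle is the one that defines pullback of cohomology with supports. This proves \eqref{eqn-refined}.

Finally, forget supports in \eqref{eqn-refined}. This commutes with pullback and with maps of coefficients, and on Borel-Moore homology it is $i_*$. We obtain
\[
i_*[\HH_X]^{\vir}=[r]^{\Lag}\bigl(r^*\Delta_\gamma^{\Lag}\bigr),
\]
which is (3).
\end{proof}

\end{document}
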